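# A short proof of the Szarek–Tomczak-Jaegermann saturation theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $q>2$, Szarek and Tomczak-Jaegermann constructed spaces of cotype $q$ in which every large subspace contains a well-complemented, almost isometric copy of a prescribed space. We derive their theorem from one expectation bound for a Gaussian matrix. The proof gives isometric, 1-complemented copies and removes a logarithm from their estimate. The same bound yields their theorem on Minkowski sums $K+u(K)$, with $n^{1/4}$ improved to $n^{1/2}$ and the constant $3$ improved to $1+\varepsilon$.

## 1. Introduction

All spaces are real and finite-dimensional. The cotype $q$ constant $C_q(X)$ is the least $C$ such that
$$\sum_i\|x_i\|^q\le C^q\,\mathbb E\Big\|\sum_i\pm x_i\Big\|^q$$
for all finite sequences in $X$, where the signs are independent and uniform. By Kahane's inequality, using the second moment instead changes the constant by a factor depending only on $q$.

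### Known results

The main theorem of [ST2] answers questions of Milman [M] in the negative.

> **Saturation theorem** ([ST2, Theorem 2.1]). For $q\in(2,\infty]$ and $\varepsilon>0$ there are $\alpha_q\in(0,1)$ and $c_{q,\varepsilon}>0$ with the following property. If $m\le n$ and $1\le\dim V\le c_{q,\varepsilon}\,m/n^{\alpha_q}$, then there is an $n$-dimensional space $Y$, with cotype $q$ constant bounded in terms of $q$ and that of $V$, such that every subspace of $Y$ of dimension at least $m$ contains a $(1+\varepsilon)$-complemented subspace $(1+\varepsilon)$-isomorphic to $V$.

For $q<\infty$, its quantitative form [ST2, Proposition 3.1] allows
$$\dim V\le \frac{c_1\,m}{\sqrt q\;n^{\beta}\,(\log n)^{1/(q+1)}},\qquad\text{where}\quad \beta=\frac{q+4}{2q+2}<1 .$$
The isomorphism and complementation constants are $2^{1/q}$ with a universal $c_1$, or $1+\varepsilon$ with $c_1=c_1(\varepsilon)$. The earlier paper [ST1] obtained isometric, 1-complemented copies when $q>4$ or when no cotype is required.

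There is also a global version [ST2, Theorem 2.2]. If $\dim W\le c_2n^{1/4}$, there is a symmetric convex body $K\subset\mathbb R^n$ such that, for every $u\in O(n)$, the space with unit ball $K+u(K)$ contains a 3-complemented subspace 3-isomorphic to $W$.

The decoupling step of these proofs was later put in abstract form in [ST3]. I know of no other proofs and no better bounds.

### Results

Throughout, $c=10^{-8}$, and $\beta$ is as above.

**Theorem A.** *Let $2<q<\infty$ and $m\le n$, and let $V$ be a normed space with*
$$1\le\dim V\le \frac{c\,m}{\sqrt q\;n^{\beta}} .$$
*There is an $n$-dimensional space $Y$ with $C_q(Y)\le 2C_q(V)$ such that every subspace of $Y$ of dimension at least $m$ contains an isometric copy of $V$ that is 1-complemented in $Y$.*

This implies the saturation theorem and its quantitative form, even with $\varepsilon=0$. For $q=\infty$ the cotype requirement is vacuous, so that case follows from any finite $q$.

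**Theorem B.** *Let $0<\varepsilon\le1$, let $r$ be a positive integer, and let $W$ be a normed space with*
$$1\le \dim W\le c\,(\varepsilon/r)^2\sqrt n .$$
*There is a symmetric convex body $K\subset\mathbb R^n$ such that, for all $u_1,\dots,u_r\in O(n)$, the space with unit ball $u_1(K)+\dots+u_r(K)$ contains a $(1+\varepsilon)$-complemented subspace $(1+\varepsilon)$-isomorphic to $W$.*

The case $r=2$ strengthens the global theorem of [ST2].

### What is new in the proof

We keep the random model of [ST1, ST2], which follows Gluskin [G]: the range of a Gaussian matrix $G$ inside $\ell_q^N(V)$. We also keep the aim of finding one good block among the $N$.

The proof in [ST2] estimates the probability that all blocks fail for a fixed subspace. It separates these dependent events using Ball's theorem on suppression of matrices and a union bound over sets of blocks. It then needs estimates for singular values, for mean widths of Gaussian images, and for diameters of random projections. A perturbation argument and a fine net in the Grassmannian finish the proof. The global theorem has a separate proof, with a case distinction on $\operatorname{tr}u$ and two more lemmas.

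We replace all of this by one statement, Proposition 2: *for every contraction $A$ of rank at most $m$, the matrix $GAG^{\mathsf T}$ is close to $(\operatorname{tr}A)I$ on an average block.* The error is a seminorm in $A$, so Jensen's inequality decouples it and a $\frac12$-net controls it. Taking $A$ to be a projection gives Theorem A. Taking $A$ to be orthogonal gives Theorem B.

The two probabilistic devices are classical, and we prove both. Lemma 1 is the net argument from Milman's proof of Dvoretzky's theorem (see [MS]). Inequality (3) is Gaussian decoupling (see [AG], and [KMR] for its use with suprema over matrices).

## 2. A standard lemma

We write $|\cdot|$ for the Euclidean norm, which for matrices means the Hilbert–Schmidt norm. A *contraction* is a matrix of Euclidean operator norm at most 1. The letter $g$ denotes a standard Gaussian vector in the space at hand. We use three textbook facts.

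* **John's theorem** [MS]. A $k$-dimensional space $V$ can be identified with $\mathbb R^k$ so that $\|v\|_V\le|v|\le\sqrt k\,\|v\|_V$.
* **Nets** [MS]. The unit ball of a $d$-dimensional normed space contains a $\frac12$-net with at most $5^d$ points.
* **Gaussian concentration** [BLM, Theorem 5.5]. If $F$ is $b$-Lipschitz, then $\mathbb E\,e^{t(F(g)-\mathbb EF(g))}\le e^{t^2b^2/2}$ for all $t$.

Suppose $F_1,\dots,F_M$ are $b$-Lipschitz and $\mathbb EF_i(g)\le a$. By Jensen's inequality and concentration,
$$\mathbb E\max_iF_i(g)\le\inf_{t>0}\frac1t\log\sum_i\mathbb E\,e^{tF_i(g)}\le a+b\sqrt{2\log M}.\tag{1}$$

**Lemma 1.** *Let $B$ be the product of the unit balls of $s$ normed spaces whose dimensions sum to $d$. Let $f(x_1,\dots,x_s,h)$ be a seminorm in each argument separately, with $h$ ranging over a Euclidean space. Suppose that $\mathbb Ef(x,g)\le a$ and $f(x,h)\le b|h|$ for all $x\in B$ and all $h$. Then*
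$$\mathbb E\sup_{x\in B}f(x,g)\le 2^s\big(a+2b\sqrt d\,\big).$$

*Proof.* For a seminorm $p$ and a $\frac12$-net of a unit ball,
$$\sup_{\rm ball}p\le\max_{\rm net}p+\tfrac12\sup_{\rm ball}p ,$$
so $\sup_{\rm ball}p\le2\max_{\rm net}p$. Apply this to $x_1,\dots,x_s$ in turn. At the cost of a factor $2^s$, it replaces $B$ by a fixed subset with at most $5^d$ points. For $x\in B$ the function $f(x,\cdot)$ is $b$-Lipschitz. Now use (1) and $2\log5<4$. ∎

## 3. The main estimate

Let $V=(\mathbb R^k,\|\cdot\|_V)$ be positioned as in John's theorem. Given $2\le q\le\infty$, integers $1\le m\le n$, and $0<\eta\le1$, put
$$\rho=\frac{\eta m}{\sqrt{kn}},\qquad N=\Big\lceil\frac{mn}{\rho^2}\Big\rceil=\Big\lceil\frac{kn^2}{\eta^2m}\Big\rceil,\qquad Z=\ell_q^N(V).$$
Then $\rho\le\sqrt n$ and $N\ge n$. We identify $Z$ with $\mathbb R^{Nk}$. Since $q\ge2$, we have $\|z\|_Z\le|z|$.

Let $J_j:V\to Z$ be the isometric inclusion of the $j$th block. Its transpose $J_j^{\mathsf T}:Z\to V$ reads off that block and has norm 1. Let $\mathcal A$ be the set of $n\times n$ contractions of rank at most $m$.

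**Proposition 2.** *Suppose that $\sqrt k\le\rho$ and $\mathbb E\|g\|_Z\le\rho$. Then there is an injective linear map $G:\mathbb R^n\to Z$ such that*
$$\frac1N\sum_{j=1}^N\big\|GAG^{\mathsf T}J_j-(\operatorname{tr}A)J_j\big\|_{V\to Z}\le400\,\eta m\qquad\text{for all }A\in\mathcal A.\tag{2}$$

*Proof.* Let $G,H$ be independent $Nk\times n$ matrices with independent standard Gaussian entries. Define a norm on $Nk\times Nk$ matrices by
$$\Phi(M)=\frac1N\sum_{j=1}^N\ \sup_{|v_j|\le1}\|MJ_jv_j\|_Z .$$
Suprema over $A$ below are taken over $\mathcal A$.

*Step 1: decoupling.* We have $\mathbb E\,HAH^{\mathsf T}=(\operatorname{tr}A)I$. Also, $(G,H)$ has the same law as $\big(\frac{G+H}{\sqrt2},\frac{G-H}{\sqrt2}\big)$. Jensen's inequality, this substitution, and the triangle inequality give, in that order,
$$\begin{aligned}
\mathbb E\sup_A\Phi\big(GAG^{\mathsf T}-(\operatorname{tr}A)I\big)
&\le\mathbb E\sup_A\Phi\big(GAG^{\mathsf T}-HAH^{\mathsf T}\big)\\
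&=\mathbb E\sup_A\Phi\big(GAH^{\mathsf T}+HAG^{\mathsf T}\big)\\
&\le2\,\mathbb E\sup_A\Phi\big(GAH^{\mathsf T}\big).
\end{aligned}\tag{3}$$

*Step 2: averaging over $H$.* Fix $G$. With $\xi$ an independent standard Gaussian vector in $\mathbb R^n$, put
$$a=\mathbb E_\xi\|G\xi\|_Z,\qquad L=\sup_{|x|\le1}\|Gx\|_Z .$$
The elements of $\mathcal A$ are the products $UU'$ of an $n\times m$ contraction $U$ and an $m\times n$ contraction $U'$. Hence $\sup_A\Phi(GAH^{\mathsf T})$ is the supremum of
$$f(U,U',v,H)=\frac1N\sum_{j=1}^N\|GUU'H^{\mathsf T}J_jv_j\|_Z$$
over such $U,U'$ and over $v=(v_j)$ in the unit ball of $\ell_\infty^N(\ell_2^k)$. The function $f$ is a seminorm in each argument. The first three arguments have total dimension
$$d=2mn+Nk\le3N\rho^2 .$$

We check the two hypotheses of Lemma 1 for fixed $U,U',v$ in these balls. First, $H^{\mathsf T}J_jv_j$ has the law of $|v_j|\xi$. The contraction $UU'$ is a convex combination of orthogonal matrices, so $\mathbb E_\xi\|GUU'\xi\|_Z\le a$. Therefore $\mathbb E_Hf\le a$. Second, the matrices $H^{\mathsf T}J_j$ are disjoint blocks of $H^{\mathsf T}$, so Cauchy–Schwarz gives
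$$f\le\frac LN\sum_j|H^{\mathsf T}J_j|\le\frac{L}{\sqrt N}\,|H| .$$
Lemma 1 with $s=3$ now yields
$$\mathbb E_H\sup_A\Phi(GAH^{\mathsf T})\le8\big(a+2L\sqrt{d/N}\,\big)\le8(a+4L\rho).\tag{4}$$

*Step 3: averaging over $G$.* For fixed $x$, the vector $Gx$ has the law of $|x|g$. Thus
$$\mathbb Ea=\mathbb E|\xi|\cdot\mathbb E\|g\|_Z\le\rho\sqrt n .$$
Since $\|Gx\|_Z\le|G|\,|x|$, Lemma 1 with $s=1$, applied to $(x,G)\mapsto\|Gx\|_Z$, gives
$$\mathbb EL\le2(\rho+2\sqrt n)\le6\sqrt n .$$
By (4), the left side of (3) is therefore at most
$$2\cdot8\cdot25\,\rho\sqrt n=400\,\eta m/\sqrt k .$$

Since $Nk\ge n$, the matrix $G$ is almost surely injective. So some injective $G$ satisfies $\Phi(GAG^{\mathsf T}-(\operatorname{tr}A)I)\le400\,\eta m/\sqrt k$ for all $A\in\mathcal A$. Because $|v|\le\sqrt k\,\|v\|_V$, this implies (2). ∎

## 4. Proof of Theorem A

Let $k=\dim V$ and $\eta=1/800$, and use the notation of Section 3.

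**The hypotheses of Proposition 2.** A standard Gaussian variable has $L_q$-norm at most $\sqrt q$. By the triangle inequality in $L_{q/2}$, each $k$-dimensional block $g_j$ of $g$ satisfies $(\mathbb E|g_j|^q)^{1/q}\le\sqrt{qk}$. Hence both $\mathbb E\|g\|_Z$ and $\sqrt k$ are at most $\sqrt{qk}\,N^{1/q}$. Using $N\le2kn^2/(\eta^2m)$, we get
$$\frac{\sqrt{qk}\,N^{1/q}}{\rho}\le\frac{2^{1/q}\sqrt q}{\eta^{1+2/q}}\Big(\frac km\Big)^{1+1/q}n^{1/2+2/q}\le\frac{2\sqrt q}{\eta^2}\Big(\frac{kn^\beta}{m}\Big)^{1+1/q}\le1 .\tag{5}$$
The last inequality holds because $kn^\beta/m\le c/\sqrt q\le\eta^2/(2\sqrt q)<1$. Let $G$ be given by Proposition 2.

**The space.** Let $Y$ be $G(\mathbb R^n)$ with the norm
$$\|z\|_Y=\max\Big\{\tfrac12\|z\|_Z,\ \max_i\|z_i\|_V\Big\},$$
where $z_1,\dots,z_N$ are the blocks of $z$. Then $\dim Y=n$ and $\frac12\|z\|_Z\le\|z\|_Y\le\|z\|_Z$. Summing the cotype inequality of $V$ over the blocks gives $C_q(Z)\le C_q(V)$. Hence $C_q(Y)\le2C_q(V)$.

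**The copies of $V$.** It suffices to consider a subspace $E\subset Y$ of dimension exactly $m$. Let $P$ be the orthogonal projection of $\mathbb R^n$ onto $G^{-1}(E)$. Then $P\in\mathcal A$ and $\operatorname{tr}P=m$. By (2), there is a $j$ for which the map
$$S=\tfrac1m\,GPG^{\mathsf T}J_j:V\to E$$
satisfies $\|S-J_j\|_{V\to Z}\le\frac12$.

The operator $D=J_j^{\mathsf T}S$ on $V$ satisfies $\|D-I\|\le\frac12$, so it is invertible and $\|D^{-1}\|\le2$. Put $T=SD^{-1}:V\to E$.

The $j$th block of $Tv$ is exactly $v$. Its other blocks agree with those of $(S-J_j)D^{-1}v$, a vector of $Z$-norm at most $\|v\|_V$. Consequently
$$\max_i\|(Tv)_i\|_V=\|v\|_V\qquad\text{and}\qquad\|Tv\|_Z\le2\|v\|_V ,$$
so $\|Tv\|_Y=\|v\|_V$. Thus $T(V)\subset E$ is isometric to $V$. Finally, $J_j^{\mathsf T}T=I$ and $\|J_j^{\mathsf T}\|_{Y\to V}\le1$, so $TJ_j^{\mathsf T}$ is a norm-one projection of $Y$ onto $T(V)$. ∎

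**Remark.** The same proof recovers the main theorem of [ST1], in its dual form for subspaces. Take $q=\infty$ and $n\ge2$, and assume
$$k\le c\min\{m/\sqrt n,\ m^2/(n\log n)\}.$$
With $\eta=1/800$ we have $N\le n^2$ and $\rho^2\ge\max\{4k,16\log n\}$. By (1), $\mathbb E\|g\|_Z\le\sqrt k+\sqrt{2\log N}\le\rho$. This replaces (5), and the construction of $Y$ and $T$ is unchanged.

## 5. Proof of Theorem B

Use Section 3 with $V=W^*$, $q=\infty$, $m=n$ and $\eta=\varepsilon/(1200r)$. The hypothesis gives $k\le\eta^2\sqrt n/16$. Hence $\rho\ge4n^{1/4}$ and $N\le n^2$. By (1), both $\sqrt k$ and $\mathbb E\|g\|_Z$ are at most
$$\sqrt k+\sqrt{2\log N}\le n^{1/4}+2\sqrt{\log n}\le3n^{1/4}\le\rho .$$
Take $G$ from Proposition 2. Let $K\subset\mathbb R^n$ be the symmetric convex body whose support function is the norm $x\mapsto\|Gx\|_Z$.

Fix $u_1,\dots,u_r\in O(n)$. Applying $u_1^{-1}$ to the Minkowski sum, we may assume $u_1=I$. Support functions add, so the space with unit ball $\sum_iu_i(K)$ is $X^*$, where $X$ is $\mathbb R^n$ with the norm
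$$\|x\|_X=\sum_{i=1}^r\|Gu_i^{\mathsf T}x\|_Z .$$

Put $\tau_i=\frac1n\operatorname{tr}u_i$ and $t=\sum_i|\tau_i|$. Since $\tau_1=1$, we have $t\ge1$. Sum (2) over $A=u_1^{\mathsf T},\dots,u_r^{\mathsf T}$. This gives a single $j$ such that $S=\frac1nG^{\mathsf T}J_j:V\to X$ satisfies
$$\sum_{i=1}^r\|Gu_i^{\mathsf T}S-\tau_iJ_j\|_{V\to Z}\le400\,\eta r=\varepsilon/3 .\tag{6}$$

Define
$$R=\sum_{i=1}^r\operatorname{sign}(\tau_i)\,J_j^{\mathsf T}Gu_i^{\mathsf T}:X\to V .$$
The definition of $\|\cdot\|_X$ gives $\|R\|\le1$. From (6) we get $\|S\|\le t+\varepsilon/3$ and $\|RS-tI\|\le\varepsilon/3$. So $RS$ is invertible, and $Q=(RS)^{-1}R$ satisfies
$$QS=I_V,\qquad\|Q\|\,\|S\|\le\frac{t+\varepsilon/3}{t-\varepsilon/3}\le1+\varepsilon .$$
Taking adjoints gives $S^*Q^*=I_W$. Therefore $Q^*(W)\subset X^*$ is $(1+\varepsilon)$-isomorphic to $W$, and $Q^*S^*$ is a projection onto it of norm at most $1+\varepsilon$. ∎
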